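# A short proof of measure-valued–strong uniqueness for the Navier–Stokes–Fourier system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Březina, Feireisl and Novotný proved, under four sets of hypotheses, that a dissipative measure-valued solution of the Navier–Stokes–Fourier system coincides with the classical solution having the same data. We prove all four theorems by one short, self-contained argument. In terms of thermodynamic forces $Y$ and fluxes $J$, the dissipative part of the relative energy inequality is the single product $(\tilde\theta J-\theta\tilde J)\cdot(Y-\tilde Y)$. The remainder has three terms, which are estimated using one comparison rule.

## 1. The theorem

### The system

Let $\Omega\subset\mathbb R^N$, $N\in\{1,2,3\}$, be a bounded Lipschitz domain, and let $Q=(0,T)\times\Omega$. Write $z=(\rho,\theta)$ for density and temperature. The functions $p,e,s\in C^2((0,\infty)^2)$ satisfy Gibbs' relation and thermodynamic stability:
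$$\theta\,ds=de+p\,d(1/\rho),\qquad p_\rho>0,\qquad e_\theta>0. \tag{1}$$
The coefficients $\mu,\kappa,\lambda$ are $C^1$ functions of $z$. We assume $\mu,\kappa>0$, and either $\lambda>0$ or $\lambda\equiv0$.

Let $D$ stand for the symmetric velocity gradient, $D^\circ$ for its traceless part, and $G$ for $\nabla\theta$. Put
$$\eta=\rho s,\qquad \mathbb S=2\mu D^\circ+\lambda(\operatorname{tr}D)\mathbb I,\qquad \sigma=\frac{\mathbb S:D}{\theta}+\frac{\kappa|G|^2}{\theta^2}.$$
In entropy form, the system is
$$\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p=\operatorname{div}\mathbb S,\\
\partial_t\eta+\operatorname{div}(\eta u)=\operatorname{div}(\kappa G/\theta)+\sigma,
\end{gathered}$$
with $u=0$ and $G\cdot n=0$ on $\partial\Omega$.

A *classical solution* has $\tilde\rho,\tilde\theta,\tilde u\in C^1(\overline Q)$, $\nabla^2\tilde\theta,\nabla^2\tilde u\in C(\overline Q)$, and $\tilde\rho,\tilde\theta>0$ on $\overline Q$. A tilde always denotes evaluation at this solution.

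### Measure-valued solutions

Let $\mathcal V_{t,x}$ be a weakly-$*$ measurable family of probability measures in the variables $(\rho,\theta,u,D,G)$, where $\rho,\theta\ge0$. We use the following notation.

- $\langle\cdot\rangle$ is the mean with respect to $\mathcal V_{t,x}$. At $t=0$ it refers to the initial datum $\mathcal V_{0,x}$.
- "A.s." refers to the measure $\mathcal V_{t,x}\,dx\,dt$.
- $\iint=\int_0^\tau\int_\Omega dx\,dt$ and $\mathrm d_u=\partial_t+u\cdot\nabla$.

A *dissipative measure-valued (DMV) solution* in the sense of [1, Definition 2.3] satisfies the following for a.e. $\tau$, with all terms absolutely integrable and with $0\le\mathcal D\in L^\infty(0,T)$:
$$\Big[\int_\Omega\langle\tfrac12\rho|u|^2+\rho e\rangle\Big]_0^\tau=-\mathcal D(\tau), \tag{2}$$
$$\Big[\int_\Omega\langle\rho\rangle\phi\Big]_0^\tau=\iint\langle\rho\,\mathrm d_u\phi\rangle, \tag{3}$$
$$\bigg|\Big[\int_\Omega\langle\rho u\rangle\cdot\varphi\Big]_0^\tau-\iint\langle\rho u\cdot\mathrm d_u\varphi+p\operatorname{div}\varphi-\mathbb S:\nabla\varphi\rangle\bigg|\le C\|\nabla\varphi\|_\infty\int_0^\tau\mathcal D, \tag{4}$$
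$$\Big[\int_\Omega\langle\eta\rangle\psi\Big]_0^\tau\ge\iint\Big\langle\eta\,\mathrm d_u\psi-\frac{\kappa G}{\theta}\cdot\nabla\psi+\sigma\psi\Big\rangle, \tag{5}$$
$$\iint\langle u\cdot\operatorname{div}\mathbb A+D:\mathbb A\rangle=0,\qquad \iint\langle\theta\operatorname{div}\xi+G\cdot\xi\rangle=0, \tag{6}$$
$$\iint\big\langle|u-\langle u\rangle|^2\big\rangle\le C\iint\big\langle|D^\circ-\langle D^\circ\rangle|^2\big\rangle. \tag{7}$$
Here $\phi,\varphi,\psi$ are smooth, $\varphi$ vanishes near $\partial\Omega$, and $\psi\ge0$. The fields $\mathbb A=\mathbb A^{\mathsf T}$ and $\xi$ belong to $C^1(\overline Q)$, with $\xi\cdot n=0$ on $\partial\Omega$.

In [1], the error in (4) is represented by a concentration measure dominated by $\mathcal D$. We need only the bound (4). We have also corrected a misprinted sign of the viscous term.

**Test functions.** By approximation, (3)–(5) hold for $C^1$ test functions, with $\varphi=0$ on $\partial\Omega$. For (4), mollify $\chi(k|\varphi|)\varphi$, where $\chi$ is smooth, equals $0$ on $[0,1]$, and equals $1$ on $[2,\infty)$. These fields and their first derivatives converge boundedly a.e. as $k\to\infty$. By mollification in time, (6) requires only that $\mathbb A,\xi$ and their spatial gradients be continuous.

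**Boundary states.** On $\{\rho\theta=0\}$, the values of $p,\rho e,\eta$ and of the coefficients are understood as limits along a sequence of interior states. The coefficients, other than $\lambda\equiv0$, are required to be finite and positive a.s. This is automatic in Theorem 1. As in [1, Remark 2.1], the quotients in $\sigma$ at $\theta=0$ are read as $0/0=0$ and $a/0=\infty$ for $a>0$. We use $0/0=0$ throughout.

### Statement

**Theorem 1** ([1, Theorems 4.1, 5.1, 5.3, 5.4]). *Let $(\tilde\rho,\tilde\theta,\tilde u)$ be a classical solution, and let $\mathcal V$ be a DMV solution with $\mathcal V_{0,x}=\delta_{(\tilde\rho,\tilde\theta,\tilde u)(0,x)}$. Assume one of the following.*

**(a)** *A.s., $z$ lies in a fixed compact subset of $(0,\infty)^2$.*

**(b)** *The coefficients are constant, $|p|\le C(1+\rho e+\rho|s|)$, and $\theta+|u|\le C$ a.s.*

**(c)** *$\kappa$ is constant, $\lambda\equiv0$, and $\mu=\mu_0+\mu_1\theta$ with $\mu_0,\mu_1>0$. Moreover $p=\rho\theta$, $e=c_v\theta$, $s=\log(\theta^{c_v}/\rho)$ with $c_v>1$, and $|s|\le C$ a.s.*

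**(d)** *The coefficients are as in (c). With $q=\rho\theta^{-3/2}$ and $a>0$,*
$$p=\theta^{5/2}P(q)+a\theta^2,\qquad \rho e=\tfrac32\theta^{5/2}P(q)+a\theta^2,\qquad \eta=\rho S(q)+2a\theta.$$
*Here $P\in C^1[0,\infty)\cap C^5(0,\infty)$, $P(0)=0$, $P'>0$, $\lim_{q\to\infty}P(q)q^{-5/3}>0$, and*
$$0<\frac{\frac53P-qP'}{q}<C,\qquad S'=-\frac32\,\frac{\frac53P-qP'}{q^2},\qquad \lim_{q\to\infty}S(q)=0.$$

*Then $(\rho,\theta,u,D^\circ,G)=(\tilde\rho,\tilde\theta,\tilde u,\tilde D^\circ,\nabla\tilde\theta)$ a.s., and $\langle D\rangle=\tilde D$. If $\lambda>0$, then also $D=\tilde D$ a.s.*

Case (d), which makes no additional assumption on $\mathcal V$, is the main result of [1].

**The trace of $D$.** The conclusion in [1] is written as $D=\tilde D$ a.s. even when $\lambda\equiv0$. In that case it must be read for the traceless part; compare [1, Remark 5.2]. Indeed,
$$\tfrac12\sum_\pm\delta_{(\tilde\rho,\tilde\theta,\tilde u,\tilde D\pm\mathbb I,\nabla\tilde\theta)}$$
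is then a DMV solution, because the definition sees $\operatorname{tr}D$ only through its mean. So the conclusion of Theorem 1 cannot be strengthened.

## 2. Previous proofs and what is new

The relative entropy method is due to Dafermos [4] and DiPerna [5]. Feireisl and Novotný [7] used the relative energy below to prove weak–strong uniqueness for distributional solutions of this system. Christoforou and Tzavaras [3] developed relative entropy identities for general hyperbolic–parabolic systems. For DMV solutions, the simplest proof I know is that of [1]. Chaudhuri [2] follows the same scheme for Dirichlet temperature data.

The proof in [1] imports three results from earlier work: a relative energy inequality for arbitrary comparison functions, a coercivity estimate, and a bound on the square of the entropy. It splits functions into essential and residual parts. It then rewrites the inequality repeatedly until seven dissipative integrals appear, and closes the four cases one at a time.

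We keep the relative energy and replace that scheme as follows.

1. **One dissipative term.** Shear viscosity, bulk viscosity and heat conduction are treated identically. The seven integrals become one product, which is estimated by one use of Young's inequality.
2. **One substitution.** Keeping the chemical potential as a test function gives the final inequality directly (Lemma 4).
3. **One comparison rule.** Every error depending only on $z$ is estimated by checking its growth and that it vanishes to second order (Lemma 3).
4. **One theorem.** All four cases follow from a growth criterion (Theorem 2), which also gives a stability estimate.

None of the three imported results, and no lemma of [1], is assumed. Beyond calculus and basic integration theory, we use only the Poincaré and Gronwall inequalities. The proof also covers $N=1$, where $D^\circ=0$ and the Korn–Poincaré inequality used in [1] for (c) and (d) is unavailable.

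Several ingredients are borrowed. Forces and fluxes are Onsager's variables [8]. The monotonicity argument and the change of reference temperature in Lemma 3 come from [6, Chapters 2–3]. The splitting into mean and variance in Lemma 5 is as in [1].

## 3. A criterion covering all four cases

### Thermodynamic notation

Let $g=e-\theta s+p/\rho$ be the chemical potential. By (1),
$$d(\rho e)=\theta\,d\eta+g\,d\rho,\qquad dp=\eta\,d\theta+\rho\,dg. \tag{8}$$
Consequently
$$g_\theta=-\eta_\rho,\qquad g_\rho=p_\rho/\rho>0,\qquad \eta_\theta=\rho e_\theta/\theta>0. \tag{9}$$
The first identity is the equality of the mixed derivatives of $\rho e-\theta\eta$.

Define forces, coefficients and fluxes by
$$Y=\frac1\theta\,(D^\circ,\ \operatorname{tr}D,\ G),\qquad L=(2\mu\theta,\ \lambda\theta,\ \kappa),\qquad J_j=L_jY_j\quad(j=1,2,3).$$
If $\lambda\equiv0$, the index $j=2$ is omitted everywhere. Since $\sigma$ is integrable, the numerators in $Y$ vanish a.s. on $\{\theta=0\}$, and there $Y=0$. We discard the exceptional null set. For any two states, the second marked by primes, we then have
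$$\sigma=J\cdot Y,\qquad \mathbb S:D'+J_3\cdot G'=\theta'\,J\cdot Y'. \tag{10}$$

For $z'\in(0,\infty)^2$, let
$$B(z|z')=\rho e-\theta'\eta-g(z')\rho+p(z').$$
Put $B=B(z|\tilde z)$ and $w=u-\tilde u$. The relative energy and the relative entropy production are
$$\mathcal E=\tfrac12\rho|w|^2+B,\qquad \Pi=\sum_jL_j|Y_j-\tilde Y_j|^2.$$
Finally, set
$$H(\tau)=\int_\Omega\langle\mathcal E\rangle(\tau)+\mathcal D(\tau),\qquad H_0=\int_\Omega\langle\mathcal E\rangle(0),\qquad W=1+\rho+|\rho e|+|\eta|.$$

Constants in $\lesssim$ may depend on the classical solution and on the data in the hypotheses. They do not depend on $(t,x)$ or on the phase variables.

**Theorem 2.** *Let a classical solution exist on $\overline Q$, and let $\mathcal V$ be a DMV solution with arbitrary initial datum. Suppose that*
$$|p|+\sum_j\Big(L_j+\frac{\theta^2}{L_j}\Big)\lesssim W\quad\text{a.s.}, \tag{G}$$
*and that one of the following holds.*

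**(V1)** *There are a compact $K\subset(0,\infty)^2$ and $0\le M\in L^1(0,T)$ such that $|u|\le M(t)$ a.s. on $\{z\notin K\}$.*

**(V2)** *A.s., $\theta\lesssim\mu$ and $\eta^2\lesssim(1+\rho)W$.*

*Then*
$$H(\tau)+\iint\langle\Pi\rangle\lesssim H_0\qquad\text{for a.e. }\tau. \tag{11}$$
*If the initial data agree, the conclusion of Theorem 1 holds.*

### Theorem 2 implies Theorem 1

In case (a), the left side of (G) is bounded, and (V1) holds with $M=0$.

In cases (b)–(d), we have $L_j+\theta^2/L_j\lesssim1+\theta^2$. So (G) follows from $|p|+\theta^2\lesssim W$. In (b), this bound and (V1) are immediate.

In (c), $\theta^{c_v}\lesssim\rho$. Hence $p+\theta^2\le\rho\theta+1+\theta^{1+c_v}\lesssim W$. Also $|\eta|\lesssim\rho$, which gives (V2).

In (d), direct differentiation gives (1), with
$$p_\rho=\theta P',\qquad \rho e_\theta=\tfrac94\theta^{3/2}\big(\tfrac53P-qP'\big)+2a\theta.$$
Since $a\theta^2\le p\le\rho e$, condition (G) holds. From $0<-S'\lesssim1/q$ and $S(\infty)=0$ we get
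$$0\le S(q)\lesssim1+\log^+(1/q)\lesssim1+q^{-1/2}.$$
Thus $\eta^2\lesssim\rho^2+\rho\theta^{3/2}+\theta^2\lesssim(1+\rho)W$, which gives (V2). ∎

The same verification allows, in (c) and (d), any coefficients depending on $\rho$ and $\theta$ such that $\mu\asymp1+\theta$, $1\lesssim\kappa\lesssim1+\theta^2$, and either $\lambda\equiv0$ or $1\lesssim\lambda\lesssim1+\theta$.

## 4. Proof of Theorem 2

### 4.1 The comparison rule

Fix $\delta\in(0,1)$ with $\tilde\rho,\tilde\theta\ge2\delta$ on $\overline Q$. Say that $z$ is *near* $\tilde z$ if $|\rho-\tilde\rho|\le\delta$ and $|\theta-\tilde\theta|\le\delta$. All such states lie in one compact subset of $(0,\infty)^2$. Put $m=\min\{1,|z-\tilde z|\}$.

**Lemma 3.** *We have $W\lesssim1+B$ and $m^2W\lesssim B$. Hence, for any function $\Phi(t,x,z)$,*
$$|\Phi|\lesssim W\ \text{a.s.}\quad\text{and}\quad|\Phi|\lesssim|z-\tilde z|^2\ \text{near }\tilde z\qquad\Longrightarrow\qquad|\Phi|\lesssim B\ \text{a.s.} \tag{12}$$

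*Proof.* The function $B$ vanishes at $z=\tilde z$. By (8), $dB=(\theta-\tilde\theta)\,d\eta+(g-\tilde g)\,d\rho$. Integrating first in density and then in temperature gives
$$B=\int_{\tilde\rho}^{\rho}\big(g(r,\tilde\theta)-\tilde g\big)\,dr+\int_{\tilde\theta}^{\theta}(\zeta-\tilde\theta)\,\eta_\theta(\rho,\zeta)\,d\zeta.$$
By (9), both integrals are nonnegative. The first is $\gtrsim\min\{\delta,|\rho-\tilde\rho|\}^2$. If $|\rho-\tilde\rho|\le\delta$, the second is $\gtrsim\min\{\delta,|\theta-\tilde\theta|\}^2$. Hence $B\gtrsim m^2$. The same formula shows that $B(z|z')\ge0$ for every reference state $z'$. Both inequalities pass to boundary states $z$ by taking limits.

The inequality $B(z|z')\ge0$ can be written as
$$(\theta'-\tilde\theta)\,\eta+\big(g(z')-\tilde g\big)\rho\le B+p(z')-\tilde p.$$
The choice $z'=(2\tilde\rho,\tilde\theta)$ gives $\rho\lesssim1+B$. The choices $(\tilde\rho,2\tilde\theta)$ and $(\tilde\rho,\tilde\theta/2)$ then give $|\eta|\lesssim1+B$. The definition of $B$ now gives $|\rho e|\lesssim1+B$. So $W\lesssim1+B$, and $m^2W\lesssim m^2+B\lesssim B$.

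Finally, the hypotheses of (12) imply $|\Phi|\lesssim m^2W$ a.s. ∎

### 4.2 The relative energy inequality

A dot denotes $\partial_t+\tilde u\cdot\nabla$. By (8), the momentum and entropy equations of the classical solution read
$$\begin{aligned}
f&:=\tilde\rho\,(\dot{\tilde u}+\nabla\tilde g)+\tilde\eta\nabla\tilde\theta=\operatorname{div}\tilde{\mathbb S},\\
h&:=\dot{\tilde\eta}+\tilde\eta\operatorname{div}\tilde u=\operatorname{div}\tilde J_3+\tilde J\cdot\tilde Y.
\end{aligned}\tag{13}$$
Define two functions of $(t,x,z)$:
$$\begin{aligned}
b&=(\rho-\tilde\rho)(\dot{\tilde u}+\nabla\tilde g)+(\eta-\tilde\eta)\nabla\tilde\theta,\\
F&=(\rho-\tilde\rho)\,\dot{\tilde g}+(\eta-\tilde\eta)\,\dot{\tilde\theta}+(p-\tilde p)\operatorname{div}\tilde u-(\theta-\tilde\theta)\,h.
\end{aligned}$$

**Lemma 4.** *Let $R=\rho\,w\cdot(w\cdot\nabla)\tilde u+b\cdot w+F$. For a.e. $\tau$,*
$$H(\tau)+\iint\big\langle(\tilde\theta J-\theta\tilde J)\cdot(Y-\tilde Y)+R\big\rangle\le H_0+C\int_0^\tau\mathcal D. \tag{14}$$

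*Proof.* Expand
$$\mathcal E=\big(\tfrac12\rho|u|^2+\rho e\big)+\rho\big(\tfrac12|\tilde u|^2-\tilde g\big)-\rho u\cdot\tilde u-\eta\tilde\theta+\tilde p.$$
Apply (2)–(5) to the first four terms, with $\phi=\frac12|\tilde u|^2-\tilde g$, $\varphi=\tilde u$ and $\psi=\tilde\theta$. For the last term, (8) and $\int_\Omega\operatorname{div}(\tilde p\tilde u)=0$ give
$$\Big[\int_\Omega\tilde p\Big]_0^\tau=\iint\big(\tilde\rho\,\dot{\tilde g}+\tilde\eta\,\dot{\tilde\theta}+\tilde p\operatorname{div}\tilde u\big).$$
By (10), the diffusive terms combine as
$$\tilde\theta\sigma-\mathbb S:\nabla\tilde u-J_3\cdot\nabla\tilde\theta=\tilde\theta J\cdot(Y-\tilde Y).$$
The sum is therefore
$$H(\tau)+\iint\big\langle\tilde\theta J\cdot(Y-\tilde Y)+I\big\rangle\le H_0+C\int_0^\tau\mathcal D,$$
where
$$I=\rho w\cdot\mathrm d_u\tilde u+\rho\,\mathrm d_u\tilde g+\eta\,\mathrm d_u\tilde\theta-\tilde\rho\,\dot{\tilde g}-\tilde\eta\,\dot{\tilde\theta}+(p-\tilde p)\operatorname{div}\tilde u.$$
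Substituting $\mathrm d_u=(\partial_t+\tilde u\cdot\nabla)+w\cdot\nabla$ gives the pointwise identity
$$I=R+f\cdot w+h\,(\theta-\tilde\theta).$$

Now use (6) with $\mathbb A=\tilde{\mathbb S}$ and $\xi=\tilde J_3$, and subtract the same identities for the classical solution. By (13) and (10),
$$\begin{aligned}
\iint\big\langle f\cdot w+h(\theta-\tilde\theta)\big\rangle
&=\iint\big\langle-\tilde J\cdot(\theta Y-\tilde\theta\tilde Y)+(\theta-\tilde\theta)\,\tilde J\cdot\tilde Y\big\rangle\\
&=-\iint\big\langle\theta\tilde J\cdot(Y-\tilde Y)\big\rangle.
\end{aligned}$$
This proves (14). ∎

### 4.3 The velocity

**Lemma 5.** *If $N\ge2$, then $\iint\langle|w|^2\rangle\lesssim\iint\langle|D^\circ-\tilde D^\circ|^2\rangle$. If $N=1$, then (V1) always holds.*

*Proof.* The field $\mathbb A$ in (6) need not vanish on $\partial\Omega$. So for a.e. $t$, the extension of $\langle u\rangle$ by zero has symmetric gradient $\mathbf 1_\Omega\langle D\rangle$ on $\mathbb R^N$.

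If $N=1$, then $D^\circ=0$, and (7) gives $u=\langle u\rangle$ a.s. Hence $|u|\le M(t):=\int_\Omega|\langle D\rangle|\,dx$, and $M\in L^1(0,T)$.

Let $N\ge2$. For $v\in C_c^\infty(\mathbb R^N;\mathbb R^N)$, integration by parts gives
$$2\int|(\nabla^{\rm sym}v)^\circ|^2=\int|\nabla v|^2+\Big(1-\frac2N\Big)\int(\operatorname{div}v)^2\ge\int|\nabla v|^2.$$
Apply this, and Poincaré's inequality on a large ball, to mollifications of the zero extension of $\langle w\rangle$. In the limit,
$$\int_\Omega|\langle w\rangle|^2\lesssim\int_\Omega|\langle D^\circ-\tilde D^\circ\rangle|^2.$$
Integrate in time and add (7), using $\langle|X|^2\rangle=|\langle X\rangle|^2+\langle|X-\langle X\rangle|^2\rangle$ on both sides. ∎

### 4.4 Estimating the terms in (14)

The first term of $R$ is $O(\mathcal E)$. It remains to treat the dissipation, $F$, and $b\cdot w$.

**The dissipation.** For each $j$, Young's inequality gives
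$$\begin{aligned}
(\tilde\theta J_j-\theta\tilde J_j)\cdot(Y_j-\tilde Y_j)
&=\tilde\theta L_j|Y_j-\tilde Y_j|^2+(\tilde\theta L_j-\theta\tilde L_j)\,\tilde Y_j\cdot(Y_j-\tilde Y_j)\\
&\ge\tfrac12\tilde\theta L_j|Y_j-\tilde Y_j|^2-C\,\frac{(\tilde\theta L_j-\theta\tilde L_j)^2}{L_j}.
\end{aligned}$$
(If $L_j=0$, then $\theta=0$ and every term vanishes.) The last quotient is $O(|z-\tilde z|^2)$ near $\tilde z$. It is also $\lesssim L_j+\theta^2/L_j\lesssim W$ by (G). So (12) yields
$$(\tilde\theta J-\theta\tilde J)\cdot(Y-\tilde Y)\ge\delta\,\Pi-CB. \tag{15}$$
Note that $\Pi\lesssim\sigma+W$ is integrable.

**The term $F$.** As a function of $z$, $F$ is $C^2$ near $\tilde z$, uniformly in $(t,x)$, and vanishes at $\tilde z$. By the chain rule, (8), (9) and the continuity equation,
$$\begin{aligned}
F_\rho(\tilde z)&=\dot{\tilde g}+\tilde\eta_\rho\dot{\tilde\theta}+\tilde\rho\tilde g_\rho\operatorname{div}\tilde u
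=\tilde g_\rho\,(\dot{\tilde\rho}+\tilde\rho\operatorname{div}\tilde u)=0,\\
F_\theta(\tilde z)&=\tilde\eta_\theta\dot{\tilde\theta}+(\tilde\eta+\tilde\rho\tilde g_\theta)\operatorname{div}\tilde u-h
=\tilde g_\theta\,(\dot{\tilde\rho}+\tilde\rho\operatorname{div}\tilde u)=0.
\end{aligned}$$
Moreover $|F|\lesssim W+|p|+\theta\lesssim W$, by (G) and $2\theta\le\kappa+\theta^2/\kappa$. So (12) yields
$$|F|\lesssim B. \tag{16}$$

**The term $b\cdot w$ under (V1).** Enlarge $K$ to a compact rectangle in $(0,\infty)^2$ that contains all states near any value of $\tilde z$. On $K$ we have $|b|\lesssim m$ and $\rho\gtrsim1$, so $|b||w|\lesssim m^2+\rho|w|^2\lesssim\mathcal E$. Off $K$ we have $m\ge\delta$, so $|b|\lesssim W\lesssim B$, while $|w|\lesssim1+M(t)$. Thus
$$|b\cdot w|\lesssim(1+M(t))\,\mathcal E. \tag{17}$$

**The term $b\cdot w$ under (V2).** By Lemma 5 we may assume $N\ge2$. By (V2) and (G),
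$$\frac{|b|^2}{1+\rho}\lesssim1+\rho+\frac{\eta^2}{1+\rho}\lesssim W,\qquad \theta^2\lesssim L_1\lesssim W.$$
So (12) gives $|b|^2/(1+\rho)+(\theta-\tilde\theta)^2\lesssim B$. It follows that, for every $\varepsilon>0$,
$$|b\cdot w|\le\varepsilon(1+\rho)|w|^2+\frac{|b|^2}{4\varepsilon(1+\rho)}\le\varepsilon|w|^2+C_\varepsilon\mathcal E,$$
and that
$$|D^\circ-\tilde D^\circ|^2=\big|\theta(Y_1-\tilde Y_1)+(\theta-\tilde\theta)\tilde Y_1\big|^2\lesssim\Pi+B.$$
Apply Lemma 5 and take $\varepsilon$ small. This gives
$$\iint\langle|b\cdot w|\rangle\le\frac\delta2\iint\langle\Pi\rangle+C\iint\langle\mathcal E\rangle. \tag{18}$$

### 4.5 Conclusion

Insert (15), (16), and either (17) or (18) into (14). With $M=0$ in the second case, we obtain
$$H(\tau)+\frac\delta2\iint\langle\Pi\rangle\le H_0+C\int_0^\tau(1+M)\,H\,dt. \tag{19}$$

The right side is finite because $H\in L^\infty(0,T)$. To see this, put $\mathcal E_1=\frac12\rho|u|^2+B(z|(1,1))$. By (2), (3) and (5) with $\phi=\psi=1$, the integral $\int_\Omega\langle\mathcal E_1\rangle$ does not exceed its initial value. Lemma 3 for the constant state $(1,1)$ gives $\mathcal E\lesssim\rho|u|^2+W\lesssim1+\mathcal E_1$.

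Gronwall's inequality applied to (19) now proves (11).

If the initial data agree, then $H_0=0$. Hence $\mathcal D=0$ and $\mathcal E=\Pi=0$ a.s. Lemma 3 gives $z=\tilde z$. In particular $\rho>0$, so $u=\tilde u$. Also $L_j=\tilde L_j>0$, so $Y=\tilde Y$. This means that $D^\circ=\tilde D^\circ$ and $G=\nabla\tilde\theta$, and that $\operatorname{tr}D=\operatorname{div}\tilde u$ if $\lambda>0$. Finally, (6) gives $\langle D\rangle=\tilde D$ in every case. This proves Theorem 2, and with it Theorem 1. ∎
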